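\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand\Zn{\mathbb{Z}}
\newcommand\Nn{\mathbb{N}}
\newcommand\Fn{\mathbb{F}}
\newcommand\bdy{\partial}
\newcommand\qbound{\preccurlyeq}
\newcommand\qequiv{\approx}
\newcommand\Ch{\mathcal{C}}
\renewcommand\tilde{\widetilde}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand\FVch{\FV_{\mathrm{ch}}}
\newcommand\Phich{\Phi_{\mathrm{ch}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{What generalized Dehn functions depend on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
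  Let $X$ be a finite complex and $M$ a compact orientable $q$-manifold
  with boundary. We study how the isoperimetric profile for maps
  $M\to\tilde X$ depends on $X$ and on $M$. For $q\ge4$ and $\bdy M$
  connected, the profile is either identically infinite or determined, up
  to scaling, by the stable class of a single $\pi_1(X)$-module. For
  $q\ge3$ and $\bdy M$ connected, the finite profiles are determined by
  $\pi_1(X)$ exactly when this group is finite. We also find all pairs
  $M$, $N$ such that the profile for $M$ is bounded by the profile for $N$
  in every group of type $F_q$. In particular, surfaces of genus $g+1$ can
  be harder to fill than surfaces of genus $g$, and there is a finitely
  presented group with unsolvable word problem whose homological Dehn
  function has a recursive bound.
\end{abstract}
\maketitle

\section*{Introduction}

The Dehn function of a finitely presented group $G$ bounds the area needed
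to fill a loop by a disk in $\tilde X$, where $X$ is any finite complex
with $\pi_1(X)=G$. Alonso, Wang, and Pride \cite{AWP} treat spheres and
balls of higher dimension when $\tilde X$ is highly connected. Gromov
\cite[remark $6.34\frac12_+$(c)]{Gromov} asks what happens without that
assumption, and with other manifolds in place of the ball. One then has a
profile $\Phi^{\tilde X,M}$ for each finite complex $X$ and each compact
$q$-manifold $M$. Its value at $n$ is the volume needed to extend to $M$ an
extendable map $\bdy M\to\tilde X$ of volume at most $n$. There is also a
profile $\Phich^{\tilde X,q}$ for chains.

The basic invariance result is due to Groft \cite[theorem 2]{GroftI}: if a
map $X'\to X$ induces isomorphisms on $\pi_t$ for $t<q$, then $X'$ and $X$
have equivalent profiles for each $M$. He shows that isomorphic fundamental
groups do not suffice, but one of the profiles in his example is infinite.
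He closes by asking whether \emph{finite} profiles can differ when the
fundamental groups agree, and whether the infinite values can be removed so
as to leave an invariant of $\pi_1(X)$.

We first sharpen the invariance theorem. For $q\ge4$ and $\bdy M$
connected, theorem~\ref{T:module} gives
\[
  \Phich^{\tilde X,q}(n)\le\Phi^{\tilde X,M}(n)
  \le\Phich^{\tilde X,q}(n)+\Phi^{\tilde X,M}(0).
\]
It follows that a profile which is finite at $0$ depends only on the module
$C_{q-1}(\tilde X)/\bdy C_q(\tilde X)$, taken up to projective summands. No
map between the spaces is needed, and the two profiles being compared may
use different manifolds. Every finitely presented module occurs. From this
we answer Groft's question for every group (theorem~\ref{T:pi1}): for
$q\ge3$ and $\bdy M$ connected, the finite profiles of complexes with
fundamental group $G$ are all equivalent if and only if $G$ is finite. For
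$G=\Zn$ there are infinitely many classes. So no modification which
preserves the finite profiles can depend on $\pi_1(X)$ alone.

We then turn to the dependence on $M$. If $\tilde X$ is $(q-1)$-connected,
the profile is an invariant $\Phi^{G,M}$ of the group. Extending a remark
of Brady, Bridson, Forester, and Shankar \cite{BBFS}, Groft \cite{GroftII}
proves that it is independent of $M$ for $q\ge4$, and depends only on
$\bdy M$ for $q=3$. Papasoglu \cite{Papasoglu} shows that $2$-spheres
always have recursively bounded fillings, and Young \cite{Young} shows that
tori need not. Both Young and Groft leave open whether higher genus can be
harder than genus one. For $q=2$, Abrams, Brady, Dani, and Young
\cite{ABDY} separate disks from chains, and the comparison between surfaces
of fixed topology is left open in \cite{GroftII}.

Theorem~\ref{T:manifold} settles the comparison in all dimensions. Put
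\[
  \nu(M)=\begin{cases}
    -\lfloor g/b\rfloor & \text{if $q=2$ and $M$ has genus $g$ and $b$
       boundary circles,}\\
    \max\operatorname{genus}(\Sigma) & \text{if $q=3$, where $\Sigma$ runs
       over the components of $\bdy M$,}\\
    0 & \text{if $q\ge4$.}
  \end{cases}
\]
Then $\Phi^{G,M}$ is bounded by $\Phi^{G,N}$, up to scaling, for all groups
$G$ of type $F_q$ if and only if $\nu(M)\le\nu(N)$. When
$\nu(M)>\nu(N)$, there is a group in which $\Phi^{G,N}$ has a recursive
bound and $\Phi^{G,M}$ has none.

The groups for $q=2$ answer a further question. Brady, Kropholler, and
Soroko \cite{BKS} construct groups of type $FP_2$ with unsolvable word
problem and quartic homological Dehn function. They ask whether a
\emph{finitely presented} group with a recursively bounded homological Dehn
function must have solvable word problem. It need not
(corollary~\ref{C:BKS}). The reason is that one may be able to write a word
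$w$ as a commutator $[u,v]$, where $u$ and $v$ are trivial whenever $w$ is,
without knowing whether $w$ is trivial. This produces a filling of genus
one and decides nothing about $w$.

Section~\ref{S:def} fixes definitions and collects facts about chains and
surfaces. Sections~\ref{S:module} and~\ref{S:pi1} deal with the dependence
on $X$. Section~\ref{S:manifold} reduces the dependence on $M$ to two
constructions, which occupy sections~\ref{S:two} and~\ref{S:three}.
Section~\ref{S:questions} lists what we do not prove. We work with cellular
volumes throughout; by \cite[theorem 1]{GroftI} the statements about
equivalence classes also hold for Lipschitz volumes on compact Riemannian
manifolds.

\section{Definitions and technical lemmas}\label{S:def}

\subsection{Conventions}

Complexes are connected CW complexes, and $\tilde X$ is the universal cover
of $X$. The letters $M$ and $N$ stand for compact connected oriented smooth
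manifolds of dimension $q\ge2$ with nonempty boundary. The oriented surface
of genus $g$ with $b$ boundary circles is $\Sigma_{g,b}$, and
$\Sigma_g=\Sigma_{g,0}$. Chains are cellular and integral, and $\|\cdot\|$
is the $\ell^1$ norm, both on chains and on free modules $(\Zn G)^a$.

For nondecreasing $f,g\colon\Nn\to\Nn\cup\{\infty\}$ we write $f\qbound g$
if $f(n)\le Cg(Cn)+Cn+C$ for some integer $C>0$, and $f\qequiv g$ if
$f\qbound g\qbound f$. A function is \emph{subrecursive} if it is bounded
above by a recursive function. If $f\qbound g$ and $g$ is subrecursive, so
is $f$.

\subsection{Volumes and profiles}

Let $W$ be a compact $d$-manifold. A map
$f\colon(W,\bdy W)\to(Y^{(d)},Y^{(d-1)})$ is \emph{admissible} if the
preimage of the open $d$-cells is a disjoint union of open disks, each
mapped homeomorphically to a cell. The number of disks is $\Vol f$. If $W$
is oriented, then $f$ has a chain $f_*[W]\in C_d(Y)$, and
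$\|f_*[W]\|\le\Vol f$.

\begin{definition}
  For $\omega\colon\bdy M\to Y^{(q-1)}$, let $\FV^M(\omega)$ be the least
  volume of an admissible extension of $\omega$ to $M$. For
  $z\in\bdy C_q(Y)$, let $\FVch(z)=\min\{\|c\|:\bdy c=z\}$. The
  \emph{profiles} of $Y$ are
  \begin{align*}
    \Phi^{Y,M}(n)&=\sup\{\,\FV^M(\omega):\omega\text{ is admissible and
       extends to }M,\ \Vol\omega\le n\,\},\\
    \Phich^{Y,q}(n)&=\sup\{\,\FVch(z):z\in\bdy C_q(Y),\ \|z\|\le n\,\}.
  \end{align*}
\end{definition}

These are the cellular and chain profiles of \cite{GroftI}. The next lemma
is a cellular form of a theorem of White \cite{White}; compare
\cite{BBFS,GroftII,Manin}.

\begin{lemma}\label{L:white}
  Let $Y$ be simply connected, and let $W$ be a compact connected oriented
  manifold of dimension $d\ge3$. Any map
  $f\colon(W,\bdy W)\to(Y^{(d)},Y^{(d-1)})$ is homotopic in $Y^{(d)}$, rel
  $\bdy W$, to an admissible map of volume $\|f_*[W]\|$.
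\end{lemma}

\begin{proof}
  Up to homotopy, the complement of an open ball $B\subset W$ is built
  from $\bdy W$ with cells of dimension less than $d$. So we may assume
  that $f$ maps this complement into $Y^{(d-1)}$. Since $Y^{(d-1)}$ is
  simply connected, the Hurewicz map
  $\pi_d(Y^{(d)},Y^{(d-1)})\to C_d(Y)$ is an isomorphism. Thus $f|_B$ is
  homotopic, as a map of pairs, to a sum of $\|f_*[W]\|$ characteristic
  maps. The homotopy of $\bdy B$ lies in $Y^{(d-1)}$ and can be absorbed
  into a collar.
\end{proof}

Now let $Y$ be simply connected and $q\ge3$. Write
\[
  \beta\colon C_q(Y)\cong\pi_q(Y^{(q)},Y^{(q-1)})\to\pi_{q-1}(Y^{(q-1)})
\]
for the homotopy boundary map; the chain of $\beta(c)$ is $\bdy c$. For
$\omega\colon\bdy M\to Y^{(q-1)}$, let $\Ch(\omega)$ be the set of chains
of all extensions $M\to Y^{(q)}$ of $\omega$. It depends only on the
homotopy class of $\omega$ in $Y^{(q-1)}$. The group
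$\pi_{q-1}(Y^{(q-1)})$ acts on these homotopy classes by inserting a sphere
in a fixed disk of $\bdy M$, and we denote the action by $\omega\#\alpha$.

\begin{lemma}\label{L:chains}
  Suppose that $\omega$ extends to $M$.
  \begin{enumerate}
  \item[(a)] $\FV^M(\omega)=\min\{\|c\|:c\in\Ch(\omega)\}$.
  \item[(b)] $\Ch(\omega\#\beta(c))=\Ch(\omega)+c$ for all $c\in C_q(Y)$.
  \item[(c)] If $\beta$ vanishes on $q$-cycles, then
    $\FV^M(\omega)=\FVch(\omega_*[\bdy M])$. This is always the case when
    $q=3$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (a) follows from lemma~\ref{L:white}. For (b), make an extension of
  $\omega$ constant on a half-ball at the chosen disk, and insert a
  representative of $c$ there. This gives one inclusion, and using $-c$
  gives the other. In (c), part (b) shows that $\Ch(\omega)$ is invariant
  under adding cycles, so it contains every chain with boundary
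  $\omega_*[\bdy M]$. When $q=3$ we have
  $\pi_2(Y^{(2)})=H_2(Y^{(2)})\subseteq C_2(Y)$, so $\beta=\bdy$.
\end{proof}

\subsection{Pictures}

Suppose that the $2$-cells of $Y$ are attached along nonempty edge loops. A
\emph{picture} over $Y$ is a map to $Y$ from a compact oriented surface,
possibly disconnected, which is divided into pieces of three kinds. A
\emph{face} is a disk, mapped to a $2$-cell by its characteristic map. A
\emph{band} is a rectangle, projected onto an edge; each of its two ends is
a side of a face or an arc of the boundary. A \emph{region} is a disk
mapped to a vertex. We recall a standard normal form.

\begin{lemma}\label{L:picture}
  Let $f\colon\Sigma\to Y$ be an admissible map of an oriented surface,
  whose boundary consists of edge loops. There is a picture with the same
  boundary loops and the same chain, which has $\Vol f$ faces and whose
  total genus is at most that of $\Sigma$.
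\end{lemma}

\begin{proof}
  Shrink the disks of $f$ to obtain the faces. Outside them, make $f$
  transverse to the midpoints of the edges, and push the rest of the
  surface to the vertices. The edges now have bands and annuli as
  preimages. Cut along the core of each annulus, cap with disks, and push
  the caps to vertices. Next, in each piece mapped to a vertex, cut and cap
  along a curve parallel to each boundary curve of the piece. Discard the
  closed components that map to points. None of these steps raises the
  total genus.
\end{proof}

If all $2$-cells have perimeter at most $r$, a connected picture with $d$
faces and boundary length $n$ has at most $(rd+n)/2$ bands. This number
bounds the diameter of its image in $Y^{(1)}$. The picture is determined by
its faces, its boundary, and the way the bands pair up their sides. So over
a finite complex one can list all connected pictures with given $d$ and
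$n$. For each of them one can compute the genus and words generating the
image of the fundamental group.

\section{Profiles and the chain module}\label{S:module}

For a homomorphism $\bdy\colon(\Zn G)^a\to(\Zn G)^b$ of left modules, put
\[
  \Phi_\bdy(n)=\sup\bigl\{\min\{\|c\|:\bdy c=z\}:
     z\in\im\bdy,\ \|z\|\le n\bigr\}.
\]
If $X$ is a finite complex, then $\Phich^{\tilde X,q}=\Phi_\bdy$ for the
boundary map $\bdy\colon C_q(\tilde X)\to C_{q-1}(\tilde X)$. Let $D_q(X)$
be the cokernel of this map. Call two modules \emph{stably equivalent} if
they become isomorphic after projective summands are added.

\begin{theorem}\label{T:module}
  Let $q\ge4$ and let $X$ be a finite complex.
  \begin{enumerate}
  \item[(a)] If $\bdy M$ is connected, then
    \[
      \max\bigl\{\Phich^{\tilde X,q}(n),\Phi^{\tilde X,M}(0)\bigr\}
      \le\Phi^{\tilde X,M}(n)
      \le\Phich^{\tilde X,q}(n)+\Phi^{\tilde X,M}(0).
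    \]
  \item[(b)] For every $M$,
    $\Phich^{\tilde X,q}(n)\le\Phi^{\tilde X,M}(n)
    \le\Phich^{\tilde X,q}(n)+\Phi^{\tilde X,D^q}(0)$.
  \item[(c)] Let $X'$ be a finite complex with the same fundamental group,
    and suppose that $D_q(X')$ and $D_q(X)$ are stably equivalent. Then
    $\Phich^{\tilde X,q}\qequiv\Phich^{\tilde X',q}$. Moreover
    $\Phi^{\tilde X,M}\qequiv\Phi^{\tilde X',N}$ whenever $\bdy M$ and
    $\bdy N$ are connected and both profiles are finite at $0$. If both
    profiles for $D^q$ are finite at $0$, the same holds for all $M$
    and $N$.
  \end{enumerate}
\end{theorem}

Finiteness at $0$ cannot be dropped from (c). The spaces $S^2\vee S^4$ and
$\mathbb{C}\mathrm{P}^2$ have the same chain complex, and their profiles
for $D^4$ are $0$ and $\infty$.

The hypothesis on modules in (c) is weaker than the hypothesis of
\cite[theorem 2]{GroftI}. Indeed, a cellular map $X'\to X$ which is an
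isomorphism on $\pi_t$ for $t<q$ induces isomorphisms
$H_t(\tilde X')\to H_t(\tilde X)$ for $t<q$. It therefore gives a homology
isomorphism between the truncated complexes
$D_q\to C_{q-2}\to\dots\to C_0$. The mapping cone is an exact sequence
\[
  0\to D_q(X')\to D_q(X)\oplus C_{q-2}(\tilde X')\to F_{q-2}\to\dots\to
  F_0\to0
\]
with each $F_i$ free. The kernel of $F_{q-2}\to F_{q-3}$ is projective, so
the two modules are stably equivalent. On the other hand, wedging $X$ with
spheres of dimensions $2,\dots,q-1$ changes its homotopy groups and leaves
the stable class of $D_q(X)$ alone.

The algebraic part of the proof adapts the usual argument for filling norms
\cite{Gersten,HM}.

\begin{lemma}\label{L:stable}
  Let $\bdy\colon F_1\to F_0$ and $\bdy'\colon F_1'\to F_0'$ be maps of
  finitely generated free $\Zn G$-modules with stably equivalent cokernels
  $D$ and $D'$. Then $\Phi_\bdy\qequiv\Phi_{\bdy'}$.
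\end{lemma}

\begin{proof}
  There are maps $u\colon D\to D'$ and $v\colon D'\to D$ such that $1-vu$
  factors through a projective module. Lift them to chain maps $(u_1,u_0)$
  and $(v_1,v_0)$. If $\pi\colon F_0\to D$ is the projection, we may write
  $1-vu=\pi s$ with $s\colon D\to F_0$. Then $1-v_0u_0-s\pi$ has image in
  $\im\bdy$, so it equals $\bdy h$ for some $h\colon F_0\to F_1$. The maps
  $u_0$, $v_1$, and $h$ multiply norms by at most some constant $C$.

  Let $z\in\im\bdy$ with $\|z\|\le n$. Then $u_0z=\bdy'c'$ with
  $\|c'\|\le\Phi_{\bdy'}(Cn)$. Since $\pi z=0$, we get
  $z=v_0u_0z+\bdy hz=\bdy(v_1c'+hz)$. Hence
  $\Phi_\bdy(n)\le C\Phi_{\bdy'}(Cn)+Cn$. The situation is symmetric.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:module}]
  Put $Y=\tilde X$. Let $z=\bdy c$ with $\|z\|\le n$. By
  lemma~\ref{L:white} in dimension $q-1\ge3$, the class $\beta(c)$ has an
  admissible representative of volume $\|z\|$. Insert it into a constant
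  map of $\bdy M$. The resulting map extends to $M$, and every extension
  has a chain with boundary $z$. This proves the lower bounds.

  For the upper bounds, let $\omega$ be extendable with $\Vol\omega\le n$.
  Choose $c$ with $\bdy c=\omega_*[\bdy M]$ and
  $\|c\|\le\Phich^{Y,q}(n)$.

  Suppose that $\bdy M$ is connected. The map $\omega'=\omega\#\beta(-c)$
  is extendable and its chain is zero. By lemma~\ref{L:white} it is
  homotopic in $Y^{(q-1)}$ to a map of volume $0$. So there is
  $c'\in\Ch(\omega')$ with $\|c'\|\le\Phi^{Y,M}(0)$. By
  lemma~\ref{L:chains}, $c+c'\in\Ch(\omega)$, which proves (a).

  For general $M$, choose $c_0\in\Ch(\omega)$ and consider the cycle
  $e=c-c_0$. The sphere $\beta(e)$ bounds a ball and has a representative
  of volume $0$. So $\beta(e)=\beta(e')$ for some chain $e'$ with
  $\|e'\|\le\Phi^{Y,D^q}(0)$. As $\beta(e-e')=0$, lemma~\ref{L:chains}
  gives $c-e'=c_0+(e-e')\in\Ch(\omega)$. This proves (b). Part (c) follows
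  from (a), (b), and lemma~\ref{L:stable}.
\end{proof}

\section{Profiles and the fundamental group}\label{S:pi1}

\begin{theorem}\label{T:pi1}
  Let $G$ be finitely presented and let $q\ge3$.
  \begin{enumerate}
  \item[(a)] For every $\bdy\colon(\Zn G)^a\to(\Zn G)^b$ there is a finite
    complex $X$ with $\pi_1(X)=G$ and $\Phi^{\tilde X,M}=\Phi_\bdy$ for all
    $q$-dimensional $M$.
  \item[(b)] Let $\bdy M$ be connected. The finite-valued profiles
    $\Phi^{\tilde X,M}$ of finite complexes with $\pi_1(X)=G$ are all
    equivalent if and only if $G$ is finite. If $G$ has an element of
    infinite order, they fall into infinitely many classes.
  \end{enumerate}
\end{theorem}

For $q\ge4$ and $\bdy M$ connected, the profiles which are finite at $0$
are thus exactly the functions $\Phi_\bdy$, up to equivalence.

The examples come from a polynomial whose roots lie on the unit circle but
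are not roots of unity. Roots on the unit circle play a similar part in the
work of Davis and Olshanskii \cite{DO} on wreath products; see also the
discussion of monodromy in \cite{Manin}.

\begin{lemma}\label{L:poly}
  Let $t\in G$ have infinite order and let $p=2-t+2t^2$. Let $\Phi_k$ be
  the function $\Phi_\bdy$ for right multiplication by $p^k$ on $\Zn G$.
  Then $n^{k+1}\qbound\Phi_k$, and $\Phi_k$ is bounded by a polynomial.
  Also $\Phi_1\qbound n^2\log(n+1)$.
\end{lemma}

\begin{proof}
  Multiplication by $p$ is injective, and it respects the splitting of
  $\Zn G$ over the cosets $g\langle t\rangle$. So we may work in
  $\Zn[t^{\pm1}]$. The roots $\xi$, $\bar\xi$ of $p$ are distinct and have
  modulus $1$, so the power series $1/p$ has bounded coefficients.

  Let $f=hp$ and $\|f\|=n$. Then $|h_j|\le Cn$ for all $j$. If
  $f_{j+1}=0$, then $h_j=2(h_{j-1}+h_{j+1})$. By induction on $s$, if
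  $f_i=0$ for all $i$ with $|i-j-1|<s$, then $2^s$ divides $h_j$. Hence $h$
  is supported within distance $O(\log(n+1))$ of the support of $f$, and
  $\|h\|=O(n^2\log(n+1))$. This bounds $\Phi_1$, and $\Phi_k$ is at most
  the $k$-fold iterate of $\Phi_1$.

  For the lower bound, fix a smooth nonzero real function $\chi$ supported
  in $[0,1]$, and put $a=\sum_jn^k\chi(j/n)\xi^{-j}t^j$. Up to factors of
  modulus $1$, multiplication by $t-\xi$ replaces the sequence
  $n^k\chi(j/n)$ by its first difference. So $ap^k$ has $O(n)$ nonzero
  coefficients, each of size $O(1)$, whereas $\|a\|$ has order $n^{k+1}$.
  Take whichever of the real and imaginary parts of $a$ has the larger
  norm, and round its coefficients to the nearest integers. The result $h$
  has norm of order $n^{k+1}$, and $\|hp^k\|=O(n)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:pi1}]
  Let $X_0$ be a finite presentation complex for $G$, and let $X_1$ be its
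  wedge with $b$ spheres of dimension $q-1$. The spheres define a module
  map $s\colon(\Zn G)^b\to\pi_{q-1}(\tilde X_1)$. Each $s(z)$ has an
  admissible representative with chain $z$ and volume $\|z\|$. Form $X$ by
  attaching $q$-cells along the classes $s(\bdy e_i)$, where
  $e_1,\dots,e_a$ is the standard basis. Then
  $\Phich^{\tilde X,q}=\Phi_\bdy$ and $\beta=s\bdy$. In particular $\beta$
  vanishes on cycles, so $\Phi^{\tilde X,M}\le\Phi_\bdy$ by
  lemma~\ref{L:chains}(c). Inserting the spheres $s(\bdy c)$ into constant
  maps gives the reverse inequality. This proves (a).

  If $G$ is finite, the chain groups of $\tilde X$ have finite rank, and
  $\bdy$ has an additive section over its image. So $\Phich^{\tilde X,q}$
  has a linear bound. By theorem~\ref{T:module}(a) when $q\ge4$, and by
  lemma~\ref{L:chains}(c) when $q=3$, so does every finite profile.

  If $G$ has an element of infinite order, (a) and lemma~\ref{L:poly} give
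  infinitely many classes. In the remaining case $G$ is an infinite torsion
  group, so it is not hyperbolic. Apply (a) to
  $\bdy\colon C_2(\tilde X_0)\to C_1(\tilde X_0)$. Here $\Phi_\bdy$ is the
  homological Dehn function. It is finite, being at most $n$ times the Dehn
  function. It has no linear bound, since by a theorem of Gersten
  \cite{Gersten} such a bound implies hyperbolicity. But
  $\Phi^{\tilde X_0,M}=0$.
\end{proof}

\section{Profiles and the filling manifold}\label{S:manifold}

Let $G$ be of type $F_q$, so that $G=\pi_1(X)$ for a finite complex $X$
with $\tilde X$ $(q-1)$-connected. The class of
$\Phi^{G,M}:=\Phi^{\tilde X,M}$ does not depend on $X$
\cite{GroftI,GroftII}. We always take $X^{(2)}$ to be a presentation
complex. Recall the number $\nu(M)$ from the introduction.

\begin{theorem}\label{T:manifold}
  Let $M$ and $N$ have dimension $q\ge2$. If $\nu(M)\le\nu(N)$, then
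  $\Phi^{G,M}\qbound\Phi^{G,N}$ for every group $G$ of type $F_q$. If
  $\nu(M)>\nu(N)$, there is a group $G$ of type $F_q$ such that
  $\Phi^{G,N}$ is subrecursive and $\Phi^{G,M}$ is not.
\end{theorem}

For $q=2$ put $\delta_g=\Phi^{G,\Sigma_{g,1}}$, so that $\delta_0$ is the
Dehn function. For $q=3$ put
\[
  \lambda_g(n)=\sup\{\,\FVch(\omega_*[\Sigma_g]):
    \omega\colon\Sigma_g\to\tilde X\text{ admissible},\ \Vol\omega\le n\,\}.
\]
Adding a handle on which the map is constant shows that
$\delta_{g+1}\le\delta_g$ and $\lambda_g\le\lambda_{g+1}$.

\begin{lemma}\label{L:reduce}
  If $q=2$, then $\Phi^{G,M}\qequiv\delta_{-\nu(M)}$. If $q=3$, then
  $\Phi^{G,M}\qequiv\lambda_{\nu(M)}$.
\end{lemma}

\begin{proof}
  Let $M=\Sigma_{g,b}$ and $k=\lfloor g/b\rfloor$. Fill each of $b$ given
  loops with genus $k$, join the fillings by tubes mapped into the
  $1$-skeleton, and add $g-bk$ constant handles. This gives
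  $\Phi^{G,M}\le b\delta_k$. If $G$ is finite, both functions have linear
  bounds and we are done.

  Otherwise, choose a loop of length at most $n$ whose filling volume
  through $\Sigma_{k,1}$ is $\delta_k(n)$. Take $b$ translates of it at
  mutual distances greater than $r\delta_k(n)+bn$, where $r$ bounds the
  lengths of the relators. Suppose that they have a filling by $M$ of
  volume less than $\delta_k(n)$, and apply lemma~\ref{L:picture}. No
  component of the picture can meet two of the loops. So the loops bound
  $b$ different components, and one of these has genus at most $k$. This
  contradicts the choice of the loop. Hence
  $\delta_k(n)\le\Phi^{G,M}(bn)$.

  Let $q=3$. Since $\tilde X$ is $2$-connected, every map of $\bdy M$
  extends, and by lemma~\ref{L:chains}(c) its filling volume is that of its
  chain. If $\bdy M$ has $b$ components, filling them separately gives
  $\Phi^{G,M}\le b\lambda_{\nu(M)}$. Maps which are constant off one
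  component of largest genus give $\lambda_{\nu(M)}\le\Phi^{G,M}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:manifold}]
  For $q\ge4$ all the profiles equal the chain profile, by
  \cite[theorem 1]{GroftII}. For $q=2,3$ the first statement follows from
  lemma~\ref{L:reduce} and monotonicity in $g$. The second follows in the
  same way from theorems~\ref{T:two} and~\ref{T:three} below.
\end{proof}

Both constructions start from a theorem of Baumslag, Bridson, Miller, and
Short \cite{BBMS}: there is a torsion-free hyperbolic group whose direct
square $A$ contains a finitely presented subgroup $L$ with unsolvable
membership problem. Note that $A$ has a finite classifying space and
solvable word problem. We fix $A$ and $L$, and write $\Omega=A/L$ and
$y_0=L\in\Omega$.

\section{Filling loops by surfaces}\label{S:two}

\begin{theorem}\label{T:two}
  For every $g\ge1$ there is a finitely presented group with unsolvable
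  word problem for which $\delta_g$ is subrecursive and $\delta_{g-1}$ is
  not.
\end{theorem}

A $1$-cycle of norm $n$ is a sum of at most $n$ loops of length at most
$n$. So the homological Dehn function is at most $n\delta_g(n)$, and we
obtain the answer to the question of \cite{BKS}.

\begin{corollary}\label{C:BKS}
  There is a finitely presented group with unsolvable word problem whose
  homological Dehn function is subrecursive.
\end{corollary}

The group will be a semidirect product whose normal factor consists of
functions with values in a finite group $P$. The critical genus will be the
\emph{commutator width} of $P$, that is, the least $g$ such that every
element of $P$ is a product of $g$ commutators.

\subsection{Prescribing the commutator width}

A group $P$ is \emph{superperfect} if $H_1(P)=H_2(P)=0$. We use the
standard facts on central extensions \cite[\S5]{Milnor}. A perfect group
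$Q$ has a universal central extension, which is superperfect, has kernel
$H_2(Q)$, and maps onto every perfect central extension of $Q$. In
particular a superperfect group has no proper perfect central extension.

\begin{lemma}\label{L:width}
  For every $g\ge1$ there is a finite superperfect group of commutator
  width exactly $g$.
\end{lemma}

\begin{proof}
  The binary icosahedral group $S=\SL_2(\Fn_5)$ is superperfect. Every
  element of $S/\{\pm1\}=A_5$ is a product of two involutions. Their lifts
  have order $4$ and may be chosen with either sign, so every element of
  $S$ is a product of two elements of order $4$. These form a single
  conjugacy class, closed under inversion. So $S$ has width $1$.

  Let $W$ and $C$ be the spaces of linear and of quadratic forms over
  $\Fn_5$ in variables $t_1,\dots,t_m$. The group $S$ acts on
  $V=W\oplus W$ and preserves the alternating map
  $B((x,y),(x',y'))=xy'-yx'\in C$. Give $V\times C$ the product
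  \[
    (v,z)(v',z')=(v+v',z+z'+B(v,v')),
  \]
  and let $P_m=(V\times C)\rtimes S$. Thus $P_0=S$, and $C$ is central in
  $P_m$. For $\sigma=-1\in S$ we have
  \begin{equation}\label{E:comm}
    [(v,0),\sigma]=(2v,0),\qquad[(u,0),(v,0)]=(0,2B(u,v)).
  \end{equation}
  So $P_m$ is a perfect central extension of $V\rtimes S$.

  We have $H_2(S)=0$, and $H_1(S;V)=0$ because the central element $\sigma$
  acts as $-1$. The Lyndon--Hochschild--Serre spectral sequence then shows
  that $H_2(V\rtimes S)$ is a quotient of the coinvariants of
  \[
    \Lambda^2V=(\Lambda^2\Fn_5^2\otimes\Sym^2W)\oplus
               (\Sym^2\Fn_5^2\otimes\Lambda^2W).
  \]
  Since $\Sym^2\Fn_5^2$ is irreducible and nontrivial, these coinvariants
  are $\Sym^2W=C$. Comparing orders, $P_m$ is the universal central
  extension of $V\rtimes S$. So it is superperfect.

  Let $w_m$ be the width of $P_m$. Setting $t_m=0$ retracts $P_m$ onto
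  $P_{m-1}$. The kernel consists of the pairs $(v,t_m\ell)$ with
  $v\in\Fn_5^2\,t_m$ and $\ell\in W$. If $v=0$, such a pair is a commutator
  by \eqref{E:comm}. If $v\ne0$, then $2B(u,v)$ takes every value
  $t_m\ell$ as $u$ varies, so the pair is conjugate to the commutator
  $(v,0)$. Hence $w_m\le w_{m-1}+1$.

  Finally we use the familiar count (see \cite{HP}). There are at most
  $|P_m/C|^2=(120\cdot5^{2m})^2$ commutators in $P_m$, while
  $|P_m|\ge5^{m(m+1)/2}$. So $w_m\to\infty$. As $w_0=1$, every positive
  integer is some $w_m$.
\end{proof}

\subsection{Groups of locally constant functions}

Fix such a group $P$ of width $g$. For an $\Fn_2$-vector space $V$, give
$V^*=\Hom(V,\Fn_2)$ the product topology. Let $K(V)$ be the group of
locally constant functions $V^*\to P$ under pointwise multiplication. A
linear map $V\to V'$ induces a homomorphism $K(V)\to K(V')$. In particular
each $v\in V$ gives a homomorphism
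\[
  \iota_v\colon P\times P=K(\Fn_2)\to K(V),\qquad
  \iota_v(p_0,p_1)(\chi)=p_{\chi(v)}.
\]
Write $K[I]$ for $K(V)$ when $V$ has basis $I\ne\emptyset$. It is the union
of the subgroups $K[J]$ with $J\subseteq I$ finite, and each of these is a
finite power of $P$. It is generated by the images of the $\iota_i$,
$i\in I$. Indeed $P$ is perfect, and if two functions take the values $p$
and $p'$ on sets $O$ and $O'$ and are trivial elsewhere, then their
commutator is $[p,p']$ on $O\cap O'$ and is trivial elsewhere.

\begin{definition}
  A family of homomorphisms $\varphi_i\colon P\times P\to E$, $i\in I$, is
  \emph{compatible} if there is a homomorphism $\psi\colon K[I]\to E$ with
  $\psi\iota_i=\varphi_i$ for all $i$.
\end{definition}

Such a $\psi$ is unique. The next lemma follows the familiar plan of
showing that a kernel is central and then using the Schur multiplier, as
for Steinberg groups \cite{Milnor}. That plan is also applied to locally
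defined permutations in \cite{OpenAI}.

\begin{lemma}\label{L:triples}
  A family is compatible if all of its subfamilies with at most three
  members are compatible.
\end{lemma}

\begin{proof}
  By uniqueness we may assume that $I$ is finite. By induction we may
  assume that $|I|\ge4$ and that all proper subfamilies are compatible. Let
  $\hat E\le E\times K[I]$ be generated by the images of the maps
  $(\varphi_i,\iota_i)$. It is perfect, and it suffices to show that the
  surjection $\pi\colon\hat E\to K[I]$ is injective. For each proper
  nonempty $J\subset I$ there is a section of $\pi$ over $K[J]$. These
  sections agree under inclusion, and we denote them all by $\sigma$.

  Fix $i\in I$ and put $I'=I\setminus\{i\}$. For $\epsilon\in\Fn_2$, let
  $N_\epsilon$ be generated by the elements $\sigma(k)$ where
  $k\in K[\{i,j\}]$, $j\in I'$, and $k$ is supported in
  $\{\chi(i)=\epsilon\}$. The groups $N_0$ and $N_1$ generate $\hat E$.
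  They commute, because a generator of one and a generator of the other
  come from functions with disjoint supports in some $K[\{i,j,j'\}]$. So
  both are normal, and $N_0\cap N_1$ is central.

  A function in $K[\{i,j\}]$ agrees on $\{\chi(i)=0\}$ with a function in
  $K[\{j\}]$. Hence $\hat E=\sigma(K[I'])N_1$. Write an element of
  $\ker\pi$ as $\sigma(k)x$ with $k\in K[I']$ and $x\in N_1$. Since
  $\pi(x)$ is trivial on $\{\chi(i)=0\}$, so is $k$. But $k$ does not
  depend on $\chi(i)$, so $k=1$. Thus $\ker\pi\le N_1$, and by symmetry
  $\ker\pi\le N_0$. Therefore $\hat E$ is a perfect central extension of
  $K[I]$. By the K\"unneth formula $K[I]$ is superperfect, so
  $\ker\pi=1$.
\end{proof}

\subsection{A finite presentation}

Let $U=\Fn_2^3$, with basis $e_1,e_2,e_3$, and let
$V=\Fn_2[\Omega]\otimes U$. The group $A^3$ acts on $V$ by
$(a_1,a_2,a_3)(y\otimes e_i)=a_iy\otimes e_i$. The group $\GL(U)$ acts on
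the second factor, and commutes with the diagonal subgroup $\Delta(A)$ of
$A^3$. So the amalgam
\[
  \Gamma=A^3*_{\Delta(A)=A}\bigl(A\times\GL(U)\bigr)
\]
acts on $V$. It is finitely presented. It has solvable word problem, by the
normal form theorem, since membership in the amalgamated subgroup is
decidable in both factors. Our group is
\[
  G=K\rtimes\Gamma,\qquad K=K(V).
\]

Linear substitutions will derive infinitely many relations from finitely
many. This idea goes back to Baumslag \cite{Baumslag}; compare also the
presentations of Krsti\'c and McCool \cite{KM}.

\begin{lemma}\label{L:fp}
  The group $G$ is the quotient of the free product $\Gamma*K(U)$ by the
  following relations, where $K(U)$ is identified with $K(y_0\otimes U)$.
  \begin{enumerate}
  \item[(R1)] $\GL(U)$ acts on $K(U)$ by conjugation in the natural way.
  \item[(R2)] $\Delta(L)$ commutes with $K(U)$.
  \item[(R3)] For $j\ne i$, the $j$th factor of $A^3$ commutes with the
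    image of $\iota_{e_i}$.
  \end{enumerate}
  In particular $G$ is finitely presented.
\end{lemma}

\begin{proof}
  Let $E$ be the quotient. It is finitely presented, as $K(U)$ is finite
  and $L$ is finitely generated. The relations hold in $G$, so there is a
  map $E\to G$; we construct its inverse.

  For $y=aL$ define $\varphi_y\colon K(U)\to E$ by
  $\varphi_y(k)=\Delta(a)k\Delta(a)^{-1}$. This is well defined by (R2).
  For $0\ne u\in U$ put $\varphi_{y,u}=\varphi_y\iota_u$. By (R3),
  conjugation by $(a_1,a_2,a_3)$ takes $\varphi_{y,e_i}$ to
  $\varphi_{a_iy,e_i}$. By (R1), conjugation by $\theta\in\GL(U)$ takes
  $\varphi_{y,u}$ to $\varphi_{y,\theta u}$.

  Call a triple $(u_1,u_2,u_3)$ of nonzero vectors \emph{good} if the
  family $(\varphi_{y_i,u_i})_{i=1,2,3}$ is compatible for all
  $y_1,y_2,y_3\in\Omega$. This does not depend on the order of the triple.
  Every basis is good, since the family is then conjugate to
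  $(\varphi_{y_0,e_i})_{i=1,2,3}$.

  Suppose that $u_3=v+w$, and that any three of $u_1,u_2,v,w$ form a good
  triple. We claim that $(u_1,u_2,u_3)$ is good. By lemma~\ref{L:triples}
  the family
  $\varphi_{y_1,u_1},\varphi_{y_2,u_2},\varphi_{y_3,v},\varphi_{y_3,w}$
  extends to $\psi\colon K(\Fn_2^4)\to E$. Let $f_1,\dots,f_4$ be the basis
  of $\Fn_2^4$. By uniqueness, the restriction of $\psi$ to
  $K(\langle f_3,f_4\rangle)$ is induced by $f_3\mapsto v$,
  $f_4\mapsto w$, followed by $\varphi_{y_3}$. So
  $\psi\iota_{f_3+f_4}=\varphi_{y_3,u_3}$. Restricting $\psi$ to
  $K(\langle f_1,f_2,f_3+f_4\rangle)$ proves the claim.

  We apply the claim three times, always with $v\notin\langle
  u_1,u_2\rangle$ and $w=u_3+v$.
  \begin{itemize}
  \item If $u_3=u_1+u_2$, any three of $u_1,u_2,v,w$ form a basis. So all
    triples of distinct vectors are good.
  \item If $u_3=u_1\ne u_2$, then $u_1,u_2,v,w$ are distinct. So triples
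    with exactly two equal entries are good.
  \item If $u_1=u_2=u_3$, no three of $u_1,u_2,v,w$ are equal. So this
    triple is good as well.
  \end{itemize}

  All triples are therefore good. By lemma~\ref{L:triples} there is
  $\psi\colon K(V)\to E$ with $\psi\iota_{y\otimes e_i}=\varphi_{y,e_i}$
  for all $y$ and $i$. By uniqueness $\psi$ restricts to $\varphi_y$ on
  $K(y\otimes U)$, so $\psi\iota_{y\otimes u}=\varphi_{y,u}$ for all
  $u\ne0$. The conjugation formulas now show, on generators, that $\psi$ is
  $\Gamma$-equivariant. It thus extends to a map $G\to E$, and both
  composites with $E\to G$ fix the generators.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:two}]
  Let $X$ be the presentation complex given by lemma~\ref{L:fp}. Let
  $G'=K(V')\rtimes\Gamma$ be the group obtained in the same way from the
  trivial subgroup in place of $L$, so that $V'=\Fn_2[A]\otimes U$. It has
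  the same generators as $G$, and its relators are among those of $G$. The
  map $G'\to G$ restricts functions from $V'^*$ to the subspace $V^*$.
  Since $A$ and $\Gamma$ have solvable word problem, we can compute in
  $G'$, recording elements of $K(V')$ as finite tables of values.

  We first bound $\delta_g$. Given a word $w$, decide whether its image in
  $\Gamma$ is trivial. If it is, compute the function $k\in K(V')$ that $w$
  represents. Working one value at a time, write
  $k=\prod_{i=1}^g[b_i,c_i]$ in $K(V')$, in such a way that $b_i$ and $c_i$
  are trivial at every point where $k$ is trivial. Choose words for the
  $b_i$ and $c_i$. Then search for an expression of
  $w^{-1}\prod[b_i,c_i]$ as a product of conjugates of relators of $G'$,
  and let $d(w)$ be the number of factors. This procedure always halts. It
  yields a map $\Sigma_{g,1}\to X$ with boundary $w$ and volume $d(w)$,
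  whose handles carry the loops $b_i$ and $c_i$.

  If $w=1$ in $G$, then $k$ is trivial on $V^*$. Hence so are all $b_i$ and
  $c_i$, and the surface lifts to $\tilde X$. Therefore $\delta_g(n)$ is at
  most the largest $d(w)$ with $|w|\le n$, which is a recursive function
  of $n$.

  Next choose $p\in P$ which is not a product of $g-1$ commutators. For a
  word $a$ in the generators of $A$, consider the function $V^*\to P$ which
  equals $p$ where $\chi(ay_0\otimes e_1)\ne\chi(y_0\otimes e_1)$ and is
  trivial elsewhere. It is a fixed word in elements of the images of
  $\iota_{y_0\otimes e_1}$ and $\iota_{ay_0\otimes e_1}$. So it is
  represented by a word $w_a$ which we can compute from $a$. If $a\in L$,
  then $w_a=1$ in $G$. If $a\notin L$, the function takes the value $p$, so
  it is not a product of $g-1$ commutators of elements of $K$. In
  particular $G$ has unsolvable word problem.

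  Suppose that $\delta_{g-1}\le\rho$ with $\rho$ recursive. Consider the
  connected pictures over $X$ with boundary $w_a$, genus at most $g-1$, and
  at most $\rho(|w_a|)$ faces. We can list them, and for each we can decide
  whether its fundamental group maps into $K$, the kernel of
  $G\to\Gamma$. If $a\in L$, at least one does: apply lemma~\ref{L:picture}
  to a least filling in $\tilde X$ and project to $X$. If $a\notin L$, none
  does. This decides membership in $L$, a contradiction.
\end{proof}

\section{Filling surfaces by chains}\label{S:three}

\begin{theorem}\label{T:three}
  For every $g\ge1$ there is a group of type $F_3$ for which
  $\lambda_{g-1}$ is subrecursive and $\lambda_g$ is not.
\end{theorem}

The case $g=1$ is due to Papasoglu and Young \cite{Papasoglu,Young}. The
case $g=2$ answers the question which ends \cite{Young}.

\subsection{The group}

Put $m=g+1$. Let $Z$ be the following $2$-complex. It has vertices $v_j$
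for $j\in\Zn/2m$. For each $j$ and each $y\in\Omega$ it has an edge
$e_j(y)$ from $v_j$ to $v_{j+1}$. For each $(y,y')\in\Omega^2$ it has a
$2$-cell $f(y,y')$ with boundary
\[
  e_0(y)\,e_1(y')\,e_2(y)\,e_3(y')\cdots e_{2m-2}(y)\,e_{2m-1}(y').
\]
The link of each vertex is the complete bipartite graph on two copies of
$\Omega$. Make each $2$-cell a regular right-angled $2m$-gon, Euclidean if
$m=2$ and hyperbolic otherwise. The links have no circuit shorter than
$2\pi$, so $Z$ is nonpositively curved and hence aspherical
\cite[chapters II.4--5]{BH}. For $m\ge3$, its universal cover is a version
of Bourdon's buildings \cite{Bourdon} with infinite thickness.

In this section $\Gamma=A\times A$. It acts on $Z$, fixing the vertices,
with the first factor moving the edges of even index and the second those
of odd index. Let $K=\pi_1(Z,v_0)$ and $G=K\rtimes\Gamma$. Then $G$ acts on
the contractible complex $\tilde Z$ with finitely many orbits of cells. The
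stabilizers of vertices, edges, and $2$-cells are isomorphic to
$A\times A$, $L\times A$, and $L\times L$ respectively. So the stabilizer
of each $i$-cell is of type $F_{3-i}$, and by Brown's criterion
\cite{Brown} the group $G$ is of type $F_3$.

\begin{lemma}\label{L:genus}
  Let $J\le K$ and $h<g$. For every homomorphism
  $\pi_1(\Sigma_h)\to J$, the image of $[\Sigma_h]$ in $H_2(J)$ is zero.
\end{lemma}

\begin{proof}
  Let $Z_J$ be the cover of $Z$ with fundamental group $J$, and suppose
  that the class is nonzero in $H_2(J)=H_2(Z_J)$. By lemma~\ref{L:picture}
  it is represented by a closed picture over $Z_J$ of total genus at most
  $h$. Take such a picture with as few faces as possible.

  A $2$-cell of $Z_J$ has one side and one corner of each index $j$. So the
  ends of a band lie on two different faces. If these faces map to the same
  $2$-cell, they are mirror images, and together with the band they form a
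  disk whose boundary loop contracts in the $1$-skeleton. Redefining the
  map on this disk and applying lemma~\ref{L:picture} again would remove
  two faces and preserve the chain. So faces joined by a band map to
  different $2$-cells.

  Take a component with $d>0$ faces. The boundary of each of its regions
  traces a closed path without backtracking in the link of a vertex. Links
  are simple bipartite graphs, so the region meets at least four corners.
  These corners have the same index, so they belong to different faces, and
  $d\ge4$. There are $md$ bands and at most $2md/4$ regions. The Euler
  characteristic of the component is therefore at most
  \[
    d-md+\frac{md}2=-\frac{d(m-2)}2\le4-2m=2-2g.
  \]
  Its genus is at least $g$, a contradiction.
\end{proof}

\subsection{The two bounds}

Fix a finite $3$-complex $X$ with $\pi_1(X)=G$ and $\pi_2(X)=0$. For
$J\le G$ let $X_J=J\backslash\tilde X$, so that $H_2(X_J)=H_2(J)$. We write
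chains in $\tilde X$ as combinations of cells of $X$ with words as
coefficients. Equality of two such chains is recursively enumerable. In
$X_K$ it is decidable, since $\Gamma$ has solvable word problem. The upper
bound below is a search of the kind that Papasoglu \cite{Papasoglu} uses
for spheres.

\begin{proof}[Proof of theorem~\ref{T:three}]
  We first bound $\lambda_{g-1}$. List the connected closed pictures over
  $X$ with genus less than $g$ and between $1$ and $n$ faces. For each,
  compute words $j_1,\dots,j_s$ generating the image $J$ of its fundamental
  group. Decide whether $J\le K$, and discard the picture if not. By
  joining the basepoint to each face, we also compute a chain
  $z\in C_2(\tilde X)$ which projects to the chain of the lift of the
  picture to $X_J$. By lemma~\ref{L:genus} this projection is a boundary.
  The kernel of $C_2(\tilde X)\to C_2(X_J)$ is
  $\sum_i(j_i-1)C_2(\tilde X)$, so there is an equation
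  \[
    z=\bdy c+\sum_{i=1}^s(j_i-1)c_i,\qquad
    c\in C_3(\tilde X),\quad c_i\in C_2(\tilde X).
  \]
  We find one by searching. Let $\rho(n)$ be the largest number of terms in
  the chains $c$ so found. Then $\rho$ is recursive.

  If one of the pictures lifts to $\tilde X$, then its $j_i$ are all
  trivial in $G$. So $z=\bdy c$, and the chain of each lift is a translate
  of $z$. By lemma~\ref{L:picture}, the chain of a map
  $\Sigma_{g-1}\to\tilde X$ of volume at most $n$ is a sum of the chains of
  at most $n$ such lifts. Hence $\lambda_{g-1}(n)\le n\rho(n)$.

  We turn to $\lambda_g$. Let $Z'$ be the complex defined like $Z$, with
  the set $\{0,1\}$ in place of $\Omega$. Its links are circles, so it is a
  closed connected surface. It is oriented by the cycle
  $f(0,0)-f(0,1)-f(1,0)+f(1,1)$. Its Euler characteristic is $2m-4m+4$, so
  its genus is $g$. For a word $a$ in the generators of $A$, the assignment
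  $0\mapsto y_0$, $1\mapsto ay_0$ defines a map $s_a\colon Z'\to Z$. If
  $a\in L$, its image is one closed $2$-cell, which is a disk, so $s_a$ is
  trivial on $\pi_1$. If $a\notin L$, then $s_a$ is an embedding, so
  $(s_a)_*[Z']\ne0$ in $H_2(Z)=H_2(K)$.

  The map $\pi_1(Z')\to G$ can be computed from $a$. To see this, fix a
  lift of $f(y_0,y_0)$ to $\tilde Z$, with vertices $\tilde v_j$. For
  $\gamma\in\Gamma$, let $\gamma^{(j)}\in G$ be the lift of $\gamma$ fixing
  $\tilde v_j$. The maps $\gamma\mapsto\gamma^{(j)}$ are homomorphisms from
  a finitely generated group, so they are computable on words. Now
  $\pi_1(Z')$ is generated by the loops $e_j(1)e_j(0)^{-1}$, joined to the
  basepoint within $f(0,0)$. The $j$th loop maps to
  $\gamma^{(j)}(\gamma^{(j+1)})^{-1}$, where $\gamma=(a,1)$ for $j$ even
  and $\gamma=(1,a)$ for $j$ odd.

  By searching for a contraction of the image of the surface relator, we
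  can thus construct an admissible map $\omega_a\colon Z'\to X$ inducing
  this homomorphism. We know its volume $n_a$, and we can compute the chain
  $z_a$ of its lift to $X_K$. Suppose that $\lambda_g\le\rho'$ with $\rho'$
  recursive. If $a\in L$, then $\omega_a$ lifts to $\tilde X$, so $z_a$
  bounds a chain of norm at most $\rho'(n_a)$ in $X_K$. If $a\notin L$,
  then $z_a$ is not a boundary in $X_K$.

  We can decide which of these holds. In a filling of least norm, every
  cell is joined to $z_a$ by a sequence of cells of the filling with
  overlapping boundaries, since the remaining cells would form a cycle that
  could be removed. As $X_K$ is locally finite and computable, only a
  finite computable set of chains has to be tested. This decides membership
  in $L$, a contradiction.
\end{proof}

\section{Further questions}\label{S:questions}

Theorem~\ref{T:module} does not replace \cite[theorem 2]{GroftI} in every
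case. It concerns universal covers only, and it does not say when
$\Phi^{\tilde X,M}(0)$ is finite. We also do not know whether a finite
profile must be equivalent to the chain profile when $q\ge4$, $\bdy M$ is
disconnected, and $\Phi^{\tilde X,D^q}(0)=\infty$.

The recursive bounds in theorems~\ref{T:two} and~\ref{T:three} come from
searches, and we have not estimated them. Can a finitely presented group
with unsolvable word problem have polynomial $\delta_1$, or at least a
polynomial homological Dehn function? It would also be of interest to
realize both hierarchies by groups with finite classifying spaces.

\end{document}
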